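\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repmain}{Theorem \ref{t:main}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{B_2^n}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\conbod}{\mathcal{K}^n}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\PP}{\Pi^{\circ,m}}
\newcommand{\Pet}{\mathcal{P}_m}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\title{A Short Proof of the Higher-Order Petty Projection Inequality
and Its Equality Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
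\maketitle

\begin{abstract}
In 2023, Haddad, Langharst, Putterman, Roysdon and Ye proved that, among convex
bodies of a given volume, ellipsoids are the only maximizers of the volume of
the $m$th-order polar projection body. We give a short proof of this theorem
in which the inequality and its equality case come from a single identity for
Steiner symmetrization. The identity holds for every convex body, so the proof
needs no smooth approximation, centroid bodies or class reduction. Nor does it
use the classical Petty projection inequality, which is recovered as the case
$m=1$.
\end{abstract}

\noindent\textbf{Keywords:} Projection bodies, Petty projection inequality,
Steiner symmetrization, Brunn--Minkowski inequality.

\noindent\textbf{MSC Classification:} 52A39, 52A40.

\section{Introduction}
\label{sec:intro}

By a \textit{convex body} we mean a compact, convex subset of $\R^n$ that has
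interior points, and $\conbod$ stands for the family of all of them. We write
$\vol_n$ for Lebesgue measure, $o$ for the origin, $\B$ for the Euclidean unit
ball and $\sph$ for its boundary. The support function of a compact, convex set
$L$ is $h_L(x)=\max_{y\in L}\langle x,y\rangle$. When $o\in\inter L$, the polar
of $L$ is $L^\circ=\{x:h_L(x)\le 1\}$. For $a\in\R$, we set
$a_\pm=\max\{\pm a,0\}$.

\subsection{The projection body and Petty's inequality}

The \textit{projection body} $\Pi K$ of $K\in\conbod$ records the sizes of the
shadows of $K$: for $\theta\in\sph$,
\[
h_{\Pi K}(\theta)=\vol_{n-1}(P_{\theta^\perp}K)
=\int_{\partial K}\langle\theta,n_K(z)\rangle_-\,d\mathcal H^{n-1}(z).
\]
Here $P_{\theta^\perp}$ is the orthogonal projection onto $\theta^\perp$, and
$n_K$ is the outer unit normal, which is unique almost everywhere with respect
to the Hausdorff measure $\mathcal H^{n-1}$. \textbf{Petty's projection
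inequality} \cite{Petty}, an affine strengthening of the isoperimetric
inequality, says that $\vol_n(K)^{n-1}\vol_n((\Pi K)^\circ)$ is largest
precisely when $K$ is an ellipsoid.

\subsection{The higher-order projection body}

Motivated by Schneider's higher-order difference bodies \cite{Sch70}, Haddad,
Langharst, Putterman, Roysdon and Ye \cite{HLPRY} replaced the vector $\theta$
by an $m$-tuple $\bar\theta=(\theta_1,\dots,\theta_m)\in(\R^n)^m=\R^{nm}$.

\begin{definition}
Let $K\in\conbod$ and $m\in\N$. The \textit{$m$th-order projection body}
$\Pi^mK\subset\R^{nm}$ has support function
\begin{equation}\label{eq:def}
H_K(\bar\theta):=\int_{\partial K}\max_{1\le i\le m}
\langle\theta_i,n_K(z)\rangle_-\,d\mathcal H^{n-1}(z).
\end{equation}
Its polar body is denoted by $\PP K$.
\end{definition}

The central result of \cite{HLPRY} is the following theorem. The centroid,
random simplex and affine Sobolev inequalities of that paper are all deduced
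from it.

\begin{theorem}[The $m$th-order Petty projection inequality]\label{t:main}
Let $n,m\in\N$. Every $K\in\conbod$ satisfies
\[
\vol_n(K)^{nm-m}\,\vol_{nm}(\PP K)\le\vol_n(\B)^{nm-m}\,\vol_{nm}(\PP\B),
\]
and equality holds if and only if $K$ is an ellipsoid.
\end{theorem}

\subsection{Earlier proofs and the present one}

The proof in \cite{HLPRY} follows the strategy of Lutwak, Yang and Zhang
\cite{LYZ}. It obtains the inequality for smooth $K$ by comparing Steiner
symmetrization in $\R^n$ with a fiber symmetrization in $\R^{nm}$. The equality
case takes most of the work. A regularity statement for higher-order centroid
bodies, a duality formula and a class-reduction argument make the extremizers
regular. A lemma on the diagonal of the fiber symmetral then transfers the
problem to $m=1$, where the equality case of Petty's theorem is quoted. An
$L^p$ extension appears in \cite{HLPRY2}; for $p=1$, it too relies on Petty's
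equality case.

For $m=1$, Milman and Yehudayoff \cite[Section 8.2]{MY} gave a short proof of
the inequality by shadow systems. Mar\'in Sola \cite{MS} extended their argument
to all $m$, and to more general measures; see also the empirical inequalities
of Paouris, Pivovarov and Tatarko \cite{PPT}. The argument in \cite{MS} is the
shortest we know for the inequality in Theorem~\ref{t:main}, but it does not
address equality. Equality is easier to analyze when the integrand in
\eqref{eq:def} is replaced by a strictly convex one, as in \cite{LYZ} for $p>1$
and in the Orlicz inequality of Zhou, Ye and Zhang \cite{ZYZ}. The integrand in
\eqref{eq:def}, however, is piecewise linear.

Our observation is that strict convexity at a single point is enough. We write
the loss in one Steiner symmetrization as an integral of second differences of
the function
\begin{equation}\label{eq:phi}
\varphi(v)=\max\{0,v_1,\dots,v_m\},\qquad v\in\R^m.
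\end{equation}
If the volume of $\PP K$ does not change, then the Brunn--Minkowski theorem
forces these second differences to vanish \textit{at every base point}. At the
base point $o$, where $\varphi$ has its corner, this says that the midpoints of
the chords of $K$ are coplanar. Thus the computation that proves the inequality
also settles the equality case, for an arbitrary convex body.

Several ingredients are not ours. The non-negativity of the loss is the main
estimate in the symmetrization lemma of \cite{HLPRY}, and the integration over
$m$-dimensional fibers is as in \cite{HLPRY,MS}. Lemma~\ref{l:PL} is a special
case of the Pr\'ekopa--Leindler inequality with Dubuc's equality conditions
\cite{Dubuc}; we include its short proof. Recognizing ellipsoids from coplanar
midpoints is a classical idea of Bertrand, Brunn and Blaschke, also used in
\cite{LYZ,MY}. For $m=1$, equality under Steiner symmetrization has been studied
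before (see \cite{MY,DW,LX} and their references), and we do not claim that the
statement of Proposition~\ref{p:steiner} is new in that case.

Section~\ref{sec:pre} lists the classical facts that we use and proves
Lemma~\ref{l:PL}. Section~\ref{sec:prop} contains the identity for the loss, and
Theorem~\ref{t:main} is proved in Section~\ref{sec:petty}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Background from Convex Geometry}
\label{sec:background}

We quote the following results, all of which are in Schneider's book \cite{Sch}.

\textit{The Brunn--Minkowski theorem.} If $A$ and $A'$ are convex bodies in
$\R^k$ of equal volume, then $\vol_k(\frac12A+\frac12A')\ge\vol_k(A)$, with
equality only if $A'$ is a translate of $A$.

\textit{John's theorem.} Each $K\in\conbod$ contains a unique ellipsoid of
maximal volume. If this ellipsoid is $\B$, then $K\subseteq n\B$.

\textit{Blaschke's selection theorem.} The family
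$\mathcal J=\{K\in\conbod:\B\subseteq K\subseteq n\B\}$ is compact in the
Hausdorff metric.

\textit{Mixed volumes.} For $K\in\conbod$ and a compact, convex $L\subset\R^n$,
the mixed volume $V_n(K[n-1],L)=\frac1n\int_{\partial K}h_L(n_K)\,d\mathcal
H^{n-1}$ is continuous, increasing and translation invariant in $K$. It is
multiplied by $|\det T|$ when $T\in GL_n(\R)$ is applied to both $K$ and $L$.

We also fix notation for Steiner symmetrization. Given $n\ge2$ and $\xi\in\sph$,
choose orthonormal coordinates $(y,t)\in\R^{n-1}\times\R$ in which $\xi=(o,1)$,
and let $\Omega\subset\R^{n-1}$ be the projection of $K\in\conbod$. Let $u(y)$
be the height of the midpoint of the chord of $K$ over $y\in\Omega$, and let
$w(y)$ be half its length. Then $K$ and its \textit{Steiner symmetral} are
\begin{equation}\label{eq:chords}
K=\{(y,t):y\in\Omega,\ |t-u(y)|\le w(y)\},\qquad
S_\xi K=\{(y,t):y\in\Omega,\ |t|\le w(y)\}.
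\end{equation}
The functions $w\pm u$ are concave. Hence $u$ and $w$ are locally Lipschitz in
$\inter\Omega$, and $S_\xi K$ is a convex body with the same volume as $K$. An
\textit{affine reflection along $\xi$} is a map $(y,t)\mapsto(y,2a(y)-t)$, where
$a:\R^{n-1}\to\R$ is affine.

\subsection{A Lemma on Convex Functions}

\begin{lemma}\label{l:PL}
Let $F,G:\R^m\to[0,\infty)$ be convex functions that tend to $\infty$ at
infinity and satisfy
\[
2G(r)\le F(c+r)+F(c-r)\qquad\text{for all }c,r\in\R^m.
\]
Then $\int_{\R^m}e^{-F}\le\int_{\R^m}e^{-G}$. If equality holds, then there is a
single $c\in\R^m$ such that $F(c+r)=F(c-r)=G(r)$ for every $r\in\R^m$.
\end{lemma}

\begin{proof}
Set $E_F(t)=\{(s,\lambda)\in\R^{m+1}:F(s)\le\lambda\le t\}$. Its volume
$\int(t-F)_+$ is continuous in $t$, and Fubini's theorem gives
\begin{equation}\label{eq:epi}
\int_{\R^m}e^{-F}=\int_0^\infty\vol_{m+1}(E_F(t))\,e^{-t}\,dt.
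\end{equation}
The same holds for $G$. Write $\check F(s)=F(-s)$. For $t>\min F$, the sets
$E_F(t)$ and $E_{\check F}(t)$ are convex bodies of equal volume, and the
hypothesis implies
\[
\tfrac12E_F(t)+\tfrac12E_{\check F}(t)\subseteq E_G(t).
\]
By the Brunn--Minkowski theorem, $\vol_{m+1}(E_F(t))\le\vol_{m+1}(E_G(t))$. This
is trivial for $t\le\min F$, so the inequality follows from \eqref{eq:epi}.

In the case of equality, these two volumes agree for all $t$. So, for
$t>\min F$, the inclusion is an equality and $E_{\check F}(t)$ is a translate of
$E_F(t)$. The translation maps the lowest face of one body onto the lowest face
of the other. These faces are compact, lie at height $\min F$, and do not depend
on $t$. Therefore the translation vector is $(-2c,0)$, with $c$ independent of
$t$. We obtain
\[
E_{\check F}(t)=E_F(t)-(2c,0),\qquad E_G(t)=E_F(t)-(c,0)
\]
for all $t>\min F$. In other words, $\check F=F(\cdot+2c)$ and $G=F(\cdot+c)$.
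\end{proof}

\section{The mth-Order Projection Body}
\label{sec:prop}

\subsection{The Petty Product}

The function $H_K$ is convex and positively $1$-homogeneous. It is positive away
from the origin, because $H_K(\bar\theta)\ge\max_ih_{\Pi K}(\theta_i)$. Since
$\{H_K\le t\}=t\,\PP K$ for $t>0$, integration over level sets yields
\begin{equation}\label{eq:exp}
(nm)!\,\vol_{nm}(\PP K)=\int_{\R^{nm}}e^{-H_K(\bar\theta)}\,d\bar\theta.
\end{equation}
The next statement is routine; compare \cite[Section 3.2]{HLPRY}.

\begin{proposition}\label{p:max}
The functional $\Pet(K):=\vol_n(K)^{nm-m}\,\vol_{nm}(\PP K)$ is affine invariant
and attains its maximum on $\conbod$.
\end{proposition}

\begin{proof}
We have $H_K(\bar\theta)=nV_n(K[n-1],\conv\{o,-\theta_1,\dots,-\theta_m\})$.
Thus $H_K$ is unchanged by translations of $K$, and
$H_{TK}(T\theta_1,\dots,T\theta_m)=|\det T|\,H_K(\bar\theta)$ for
$T\in GL_n(\R)$. Consequently,
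$\vol_{nm}(\PP TK)=|\det T|^{m-nm}\vol_{nm}(\PP K)$, which proves the
invariance. By John's theorem, it suffices to maximize $\Pet$ over the compact
family $\mathcal J$. There $H_K(\bar\theta)$ is continuous in $K$ and bounded
below by $H_{\B}(\bar\theta)$. So $\Pet$ is continuous on $\mathcal J$, by
\eqref{eq:exp} and dominated convergence.
\end{proof}

\subsection{The Loss in a Steiner Symmetrization}

Let $n\ge2$, and keep the notation of \eqref{eq:chords}. Split
$\theta_i=(x_i,s_i)\in\R^{n-1}\times\R$ and identify $\bar\theta$ with $(X,s)$,
where $X$ is the $m\times(n-1)$ matrix with rows $x_i$ and
$s=(s_1,\dots,s_m)$. The second difference of the convex function \eqref{eq:phi}
is
\[
\delta(p,d)=\varphi(p+d)+\varphi(p-d)-2\varphi(p)\ge0,\qquad p,d\in\R^m.
\]
The corner of $\varphi$ at the origin is expressed by
\begin{equation}\label{eq:corner}
\delta(o,d)=\varphi(d)+\varphi(-d)\ge\max_{1\le i\le m}|d_i|.
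\end{equation}

\begin{lemma}\label{l:identity}
For every $K\in\conbod$, every $X$, and all $c,r\in\R^m$,
\begin{multline}\label{eq:identity}
H_K(X,c+r)+H_K(X,c-r)-2H_{S_\xi K}(X,r)\\
=\int_\Omega\big[\delta(X\nabla w-r,\,X\nabla u-c)
+\delta(X\nabla w+r,\,X\nabla u-c)\big]\,dy.
\end{multline}
\end{lemma}

\begin{proof}
At a normal vector $(\nu,\tau)\in\R^{n-1}\times\R$, the integrand in
\eqref{eq:def} equals $\varphi(-X\nu-\tau s)$. Over $\inter\Omega$, the boundary
of $K$ consists of the graphs of $u+w$ and $u-w$. On these graphs,
$n_K\,d\mathcal H^{n-1}$ equals $(-\nabla(w+u),1)\,dy$ and
$(-\nabla(w-u),-1)\,dy$, respectively. Over $y\in\partial\Omega$, the boundary
is a vertical segment of length $2w(y)$, along which $(n_\Omega(y),0)$ is an
outer normal. Since $\varphi$ is positively $1$-homogeneous,
\begin{align*}
H_K(X,s)={}&\int_\Omega\big[\varphi(X\nabla w+X\nabla u-s)
+\varphi(X\nabla w-X\nabla u+s)\big]\,dy\\
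&+2\int_{\partial\Omega}w\,\varphi(-Xn_\Omega)\,d\mathcal H^{n-2}.
\end{align*}
All terms are non-negative, and hence finite. The formula for $S_\xi K$ is
obtained by setting $u=0$. The last integral involves neither $u$ nor $s$, so it
cancels from the left-hand side of \eqref{eq:identity}. With $p=X\nabla w$ and
$d=X\nabla u-c$, the remaining integrand is
\[
\varphi(p-r+d)+\varphi(p+r-d)+\varphi(p+r+d)+\varphi(p-r-d)
-2\varphi(p-r)-2\varphi(p+r),
\]
and this equals $\delta(p-r,d)+\delta(p+r,d)$.
\end{proof}

\section{The mth-Order Petty Projection Inequality}
\label{sec:petty}

In terms of the functional $\Pet$, our goal reads as follows.

\begin{repmain}
For all $n,m\in\N$ and $K\in\conbod$, one has $\Pet(K)\le\Pet(\B)$, and equality
holds if and only if $K$ is an ellipsoid.
\end{repmain}

We first treat one symmetrization.

\begin{proposition}\label{p:steiner}
Let $n\ge2$, $K\in\conbod$ and $\xi\in\sph$. Then $\Pet(K)\le\Pet(S_\xi K)$. If
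equality holds, then some affine reflection along $\xi$ maps $K$ onto itself.
\end{proposition}

\begin{proof}
Fix $X$. The right-hand side of \eqref{eq:identity} is non-negative, so
Lemma~\ref{l:PL} applies to $F=H_K(X,\cdot)$ and $G=H_{S_\xi K}(X,\cdot)$. It
gives
\begin{equation}\label{eq:fiber}
\int_{\R^m}e^{-H_K(X,s)}\,ds\le\int_{\R^m}e^{-H_{S_\xi K}(X,s)}\,ds.
\end{equation}
Integrating over $X$, and using \eqref{eq:exp} and
$\vol_n(S_\xi K)=\vol_n(K)$, we get $\Pet(K)\le\Pet(S_\xi K)$.

Suppose that $\Pet(K)=\Pet(S_\xi K)$. Then \eqref{eq:fiber} is an equality for
almost every $X$; fix such an $X$. By Lemma~\ref{l:PL}, there is a $c\in\R^m$
for which the left-hand side of \eqref{eq:identity} vanishes for all $r$. As
$\delta\ge0$, there is a null set in $\Omega$ outside of which
\[
\delta\big(X\nabla w(y)-r,\;X\nabla u(y)-c\big)=0
\]
for all $r\in\mathbb Q^m$. By continuity of $\delta$, for each $y$ outside this
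null set the equation holds for all $r\in\R^m$. We may therefore choose
$r=X\nabla w(y)$, and \eqref{eq:corner} gives
\[
X\nabla u(y)=c\qquad\text{for almost every }y\in\Omega.
\]
In particular, $\langle x_1,\nabla u\rangle$ is constant almost everywhere. The
matrices $X$ under consideration form a set of full measure, so their first rows
include a basis of $\R^{n-1}$. Hence $\nabla u$ is constant almost everywhere.
Being locally Lipschitz on the convex set $\inter\Omega$, the function $u$
agrees there with an affine function $a$. By \eqref{eq:chords}, the map
$(y,t)\mapsto(y,2a(y)-t)$ preserves $\inter K$, and therefore $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:max}, the functional $\Pet$ has a maximizer and takes the
same value at all ellipsoids. It remains to show that every maximizer $K$ is an
ellipsoid. This is trivial for $n=1$, so let $n\ge2$. After an affine
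transformation, the ellipsoid of maximal volume in $K$ is $\B$.

Let $\xi\in\sph$. Since $K$ is a maximizer, equality holds in
Proposition~\ref{p:steiner}, so $RK=K$ for some affine reflection $R$ along
$\xi$. The ellipsoid $R\B$ lies in $K$ and has the same volume as $\B$. By
uniqueness, $R\B=\B$. Thus $R$ is an orthogonal map that fixes a hyperplane
pointwise and sends $\xi$ to $-\xi$, that is, $R$ is the orthogonal reflection
in $\xi^\perp$. Any two distinct points of equal norm are exchanged by such a
reflection. As $\xi$ was arbitrary, $K$ is a ball.
\end{proof}

\begin{remark}
Let $Q\subset\R^m$ be a convex body containing $o$. Replace
$\conv\{o,-\theta_1,\dots,-\theta_m\}$ by $\{-\sum_iq_i\theta_i:q\in Q\}$, so
that $\varphi$ becomes $h_Q$. For $\bar\theta\ne o$ this set contains a
non-degenerate segment, so $H_K(\bar\theta)>0$. In place of \eqref{eq:corner},
one has $h_Q(d)+h_Q(-d)>0$ for $d\ne o$. Nothing else in the proof changes, and
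we recover the case $p=1$ of the $(L^p,Q)$ Petty projection inequality of
\cite{HLPRY2}, together with its equality case.
\end{remark}

\end{document}
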